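\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem*{nonnumber}{Theorem}
\def\ol{\overline}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fc{\mathfrak c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}

\title{On Kobayashi geodesic subvarieties \\ of quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed subvarieties $S$ of finite volume in a quotient $X=\Omega/\Gamma$ of a bounded symmetric domain which are Kobayashi geodesic, i.e., whose Kobayashi metric is the restriction of that of $X$. Curves of this kind in the Siegel modular variety were described by M\"oller and Viehweg, and they include Shimura curves and the Teichm\"uller curves of Abelian differentials. We give a classification in all dimensions and for all $\Omega$, allowing $S$ to be singular and noncompact: $S$ is Kobayashi geodesic if and only if it is uniformized by the graph of a holomorphic map $D\to D'$ in a totally geodesic product $D\times D'\subset\Omega$. The same conclusion holds as soon as the two dual metrics agree on a nonempty open set of cotangent vectors. It follows that the normalization of $S$ is smooth and locally symmetric, that its tangent sequence splits holomorphically, and that $S$ can fail to be totally geodesic for the Bergman metric only by way of ball quotient factors. The proof combines the recurrence of the geodesic flow of a non-smooth Finsler metric, the Zariski density of monodromy, and a Hopf argument. We conclude with applications to Hilbert modular varieties and to domains of type I and type IV, where we obtain total geodesy in the ranges of dimension conjectured by Mok and Ng for splitting submanifolds.
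\end{abstract}

\section{Introduction}

This article is concerned with closed complex subvarieties $S$ of quotients $X=\Omega/\Gamma$ of bounded symmetric domains, and with complex-analytic conditions which force $S$ to be totally geodesic. One such condition is the holomorphic splitting of the tangent sequence. Among compact submanifolds it characterizes the linear subspaces of $\mathbb P^n$ (Van de Ven~\cite{VdV}) and the totally geodesic submanifolds of ball quotients (Mok~\cite{Mok05}). In higher rank, Mok and Ng~\cite{MN} obtained total geodesy for compact splitting submanifolds which are characteristic or of large dimension. They also pointed out the obstruction to a general statement. The graph of a holomorphic map between compact ball quotients splits in the product, and it need not be totally geodesic.

By the Schwarz Lemma these graphs are nevertheless geodesic for another metric: their own Kobayashi metric agrees with the ambient one. We call a subvariety with this property {\it Kobayashi geodesic}. M\"oller and Viehweg~\cite{MV} proved that an algebraic curve in the Siegel modular variety $\mathcal A_g$ is Kobayashi geodesic exactly when its logarithmic tangent sequence splits, and that it is then uniformized by a graph. Besides Shimura curves, the class contains the Teichm\"uller curves generated by Abelian differentials (cf.~\cite{McM}). To our knowledge no structure theorem has been available in dimension $\ge2$. The numerical criteria of~\cite{MVZ} and~\cite{CGT} concern the Bergman metric, and the recent work~\cite{HLZ} on Kobayashi geodesics concerns curves. Two neighboring theories suggest that there could be entirely new examples. Moduli spaces of curves contain primitive Kobayashi geodesic surfaces, found by McMullen, Mukamel and Wright~\cite{MMW}. Already the tridisk contains Kobayashi geodesic surfaces which are not holomorphic retracts, found by Kosi\'nski and Zwonek~\cite{KZ} (see also~\cite{KM}).

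We prove that in finite volume there are no new examples. Every Kobayashi geodesic subvariety of finite volume, in particular every Kobayashi geodesic algebraic subvariety of a Shimura variety, is uniformized by a graph in a totally geodesic product. Moreover the condition propagates from local to global. The cotangent vectors at which the two dual metrics agree form either the whole cotangent bundle or a nowhere dense subset. We deduce that a Kobayashi geodesic subvariety is, up to normalization and a finite cover, the product of a totally geodesic factor and of ball quotients.

For a curve the hypothesis says that the universal cover is a single complex geodesic, and the shape of those is known. In higher dimension the difficulty is to fit together a large family of complex geodesics, and the example of~\cite{KZ} shows that no local argument can do so. After the preliminaries of \S3, we show in \S4 that these geodesics define a flow on the cotangent bundle which preserves the Liouville measure, although the metric is neither smooth nor strictly convex. In \S5 we use recurrence to find an open set of points joined to one and the same point of a flag manifold. This is an algebraic condition on the latter point, and the Zariski density of monodromy spreads it over the whole flag manifold. A Hopf argument then produces so many complex geodesics that a certain variety of cotangent vectors must have degree one, which gives the classification in \S6. The use of recurrence to align a tangent space with stable and unstable directions is modeled on Teichm\"uller dynamics, where smooth invariant submanifolds are shown in this way to be linear (cf.~\cite{AG}). Ergodic theory was applied to extremal holomorphic functions on bounded symmetric domains by Mok~\cite{Mok04}.

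In \S7 we specialize to Hilbert modular varieties and to irreducible domains. For $D^I_{2,p}$ and $D^{IV}_n$ the resulting bounds on dimension are those of Conjectures 5.1 and 5.2 of~\cite{MN}. The hypothesis of those conjectures is splitting. We prove that Kobayashi geodesic subvarieties split, but we do not treat the converse.

\section{Background and statements of results}

Throughout, $\Omega$ is a bounded symmetric domain, possibly reducible, $\Gamma\subset\Aut(\Omega)$ is a torsion-free discrete subgroup, and $X=\Omega/\Gamma$. Volumes and the unqualified term ``totally geodesic'' refer to the Bergman metric. We let $S\subset X$ be an irreducible closed complex-analytic subvariety of dimension $n\ge1$ and of finite volume. The volume is finite if $S$ is compact. It is also finite if $\Gamma$ is arithmetic and $S$ is algebraic, by the Schwarz Lemma applied on a resolution with normal crossing boundary. We fix an irreducible component $Z\subset\Omega$ of the preimage of $S$, with stabilizer $\Gamma_Z\subset\Gamma$. Regular loci are denoted by $S^\circ$ and $Z^\circ$.

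\subsection{Characterization of graphs by means of the Kobayashi metric}

For a complex space $Y$ we write $k_Y$ for the Kobayashi--Royden metric and $d_Y$ for the Kobayashi distance, normalized by $k_\Delta=|ds|/(1-|s|^2)$ on the unit disk $\Delta$.

\begin{defi}[{\bf Kobayashi geodesic subvariety}]
The subvariety $S$ is Kobayashi geodesic if $k_S(v)=k_X(v)$ for all $v\in T(S^\circ)$.
\end{defi}

The case of curves is covered by the following result, in which $\mathcal A_g$ carries a suitable level structure.

\begin{nonnumber}{\rm (See \cite{MV}).}
For a nonconstant morphism from a smooth algebraic curve to $\mathcal A_g$ with unipotent local monodromies, the following are equivalent: the morphism is a Kobayashi geodesic; its logarithmic tangent sequence splits; the induced variation of Hodge structures has a non-unitary irreducible summand satisfying the Arakelov equality.
\end{nonnumber}

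We shall work with the dual metrics. For $x\in S^\circ$ and $\xi\in T_x^*(S)$ put
\begin{align*}
k_S^*(\xi)&=\sup\{|\xi(\gamma'(0))|:\ \gamma:\Delta\to S\ \text{holomorphic},\ \gamma(0)=x\},\\
H(\xi)&=\max\{|\xi(v)|:\ v\in T_x(S),\ k_X(v)\le1\}.
\end{align*}
Then $k_S^*\le H$. The same definitions apply to $Z\subset\Omega$. They give the same values over $S^\circ$, since a disk through a point of $S^\circ$ lifts to $Z$. By Montel's Theorem the supremum is attained and $k_Z^*$ is upper semicontinuous.

\begin{defi}[{\bf extremal covector}]
A covector $\xi\in T^*(S^\circ)$ is extremal if $k_S^*(\xi)=H(\xi)$, and similarly for $Z$.
\end{defi}

The extremal covectors form a closed set. Our main result is the following.

\begin{theorem}
Let $S\subset X=\Omega/\Gamma$ be an irreducible closed subvariety of finite volume, and let $Z\subset\Omega$ be an irreducible component of its preimage. The following are equivalent.
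\begin{enumerate}
\item[\rm(a)] $S$ is Kobayashi geodesic.
\item[\rm(b)] $d_Z$ is the restriction of $d_\Omega$.
\item[\rm(c)] Some nonempty open subset of $T^*(S^\circ)$ consists of extremal covectors.
\item[\rm(d)] $Z$ is a holomorphic retract of $\Omega$.
\item[\rm(e)] There are bounded symmetric domains $D$ and $D'$, the latter possibly a point, a totally geodesic holomorphic embedding $D\times D'\subset\Omega$, and a holomorphic map $f:D\to D'$ whose graph is $Z$.
\end{enumerate}
In {\rm(e)} one can take $D\times D'$ to be the smallest totally geodesic submanifold of $\Omega$ containing $Z$.
\end{theorem}

\subsection{Splitting of the tangent sequence and total geodesy}

In the next two theorems $D\times D'$ is the smallest totally geodesic submanifold containing $Z$.

\begin{theorem}
Let $S\subset X$ be Kobayashi geodesic of finite volume. Then $\Gamma_Z$ acts on $D$ as a lattice, and the normalization of $S$ is the locally symmetric manifold $D/\Gamma_Z$. The map $D/\Gamma_Z\to X$ is an immersion, and its tangent sequence is split by a holomorphic projection of norm one with respect to $k_X$.
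\end{theorem}

\begin{theorem}
Let $S\subset X$ be Kobayashi geodesic of finite volume. Then a finite unramified cover of $D/\Gamma_Z$ is a product
$$
D_0/\Gamma_0\times\mathbb B^{n_1}/\Gamma_1\times\cdots\times\mathbb B^{n_k}/\Gamma_k ,
$$
where $k\ge0$ and $D_0$ may be a point. Moreover $D'=D_1'\times\cdots\times D_k'$, and $f$ is the product of holomorphic maps $f_i:\mathbb B^{n_i}\to D_i'$. In particular, $S$ is totally geodesic unless a finite unramified cover of its normalization has a ball quotient as a direct factor.
\end{theorem}

Ball factors with non-geodesic $f_i$ do occur. Examples are Teichm\"uller curves and the modular embeddings of non-arithmetic Deligne--Mostow quotients~\cite{CW}.

\section{Tripotents, complex geodesics and the Zariski closure of the monodromy group}

Let $\Omega\Subset V$ be the Harish-Chandra realization. Write $G=\Aut_0(\Omega)$, let $K\subset G$ be the isotropy group at $0$, and let $K^{\mathbb C}\subset GL(V)$ be its complexification. The domain $\Omega$ is the unit ball of a norm $\|\cdot\|$, which is $k_\Omega$ at $0$. Every $v\in V$ can be written as $\sum s_jc_j$ with $s_j\ge0$, where the $c_j$ are the coordinate vectors of a maximal polydisk through $0$, and then $\|v\|=\max s_j$. Let $(\cdot|\cdot)$ be the $K$-invariant Hermitian product for which such systems $(c_j)$ are orthonormal. The dual norm is $\|v\|_*=\sum s_j$. One calls $v$ a {\it tripotent} if all $s_j\in\{0,1\}$. There are finitely many $K$-orbits of tripotents. We recall the following standard facts about a tripotent $e\ne0$ (see~\cite{Loos}).

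\begin{enumerate}
\item[(T1)] There is an orthogonal Peirce decomposition $V=V_2\oplus V_1\oplus V_0$, whose projections are real polynomials in $e$. We have $V_2=A\oplus iA$, where $A$ is a Euclidean Jordan algebra with unit $e$ and open cone $A^+$. Put $\Omega_0=\Omega\cap V_0$. Then $\Delta e+\Omega_0$ is a totally geodesic copy of $\Delta\times\Omega_0$. We write $V_0(e)$, etc., when $e$ varies. The vectors having zero bisectional curvature with $\sum s_jc_j$ form the space $V_0(\sum_{s_j>0}c_j)$.

\item[(T2)] Each $v$ with $\|v\|=1$ is uniquely of the form $e+z$ with $e$ a tripotent and $z\in\Omega_0(e)$. For such $v$, we have $(v|y)=\|y\|_*$ if and only if $y\in\ol{A^+(e)}$. If $\|u\|\le1$ and $(u|e)=(e|e)$, then $u\in e+\ol{\Omega_0(e)}$.

\item[(T3)] Let $X_u\in\fg=\mathrm{Lie}(G)$ be the infinitesimal transvection with value $u$ at $0$. Let $\fg^j$, $-2\le j\le2$, be the eigenspaces of $\ad X_e$, and put $\fn=\fg^1+\fg^2$ and $\ol\fn=\fg^{-1}+\fg^{-2}$. Evaluation at $0$ maps each of $\fn,\ol\fn$ isomorphically onto $iA\oplus V_1$. We have $\fg^0=\fk^e\oplus X_A\oplus X_{V_0}$ and $[X_A,X_{V_0}]=0$, where $\fk^e$ is the Lie algebra of the stabilizer $K^e\subset K$ of $e$. The parabolic subgroup $P$ with Lie algebra $\fg^0+\fn$ satisfies $G=KP$ and $K\cap P=K^e$. The group $L=K^e\exp X_{V_0}$, with Lie algebra $\fl$, commutes with $a_t=\exp tX_e$, and $L\cdot0=\Omega_0$.

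\item[(T4)] Let $h=\exp(tX_e+X_w)$ with $w\in V_0$. Then $h$ acts factorwise on $\Delta\times\Omega_0$, and $h0=(\tanh t)e+z$ with $z\in\Omega_0$, $d_\Omega(0,z)=\|w\|$. The differential of $h$ at $0$ is self-adjoint, and it is the scalar $1-\tanh^2t$ on $V_2$. For $t\ge0$, the symmetric operator $\ad(tX_e+X_w)$ is $\ge t-\|w\|$ on $\fn$ and $\le-(t-\|w\|)$ on $\ol\fn$. This is read off from the restricted roots, which are among $\pm\varepsilon_i\pm\varepsilon_j$, $\pm2\varepsilon_i$, $\pm\varepsilon_i$ in the basis dual to $(X_{c_j})$.

\item[(T5)] Put $M=Ke$. The orbit $\mathcal R=K^{\mathbb C}e$ is fibered over $M$ with fibers $A^+(e')$, and its tangent space at $y\in A^+(e')$ is $V_2(e')\oplus V_1(e')$. The stabilizer $Q\subset K^{\mathbb C}$ of the flag $V_2\subset V_2+V_1$ is parabolic, so that $K^{\mathbb C}=KQ$. The elements of $M$ with the same Peirce decomposition as $e$ span $V_2$.
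\end{enumerate}

The following description of complex geodesics is known (see~\cite{Ab} and~\cite[\S3]{MV}).

\begin{lemma}
Let $\gamma:\Delta\to\Omega$ be holomorphic with $\gamma(0)=0$ and $\gamma'(0)=e+z$, where $e\ne0$ is a tripotent and $z\in\Omega_0(e)$. Then $\gamma(s)=se+\psi(s)$, where $\psi:\Delta\to\Omega_0(e)$ strictly decreases the Kobayashi metric at every point.
\end{lemma}

\begin{proof}
By the Schwarz Lemma $\|\gamma(s)/s\|\le1$. Thus $(\gamma(s)/s\,|\,e)$ attains its maximum modulus at $0$ and is constant. By (T2), $\gamma(s)=se+\psi(s)$ with $\psi(s)\in V_0$ and $\|\psi(s)\|\le|s|$. This shows in particular that a disk in a bounded symmetric domain which is isometric at one point has a holomorphic left inverse, and is therefore isometric everywhere. As $\psi$ is not isometric at $0$, it is isometric nowhere.
\end{proof}

A complete totally geodesic complex submanifold $\Omega'\subset\Omega$ is a holomorphic retract (see~\cite{Mok22}). Indeed, if $0\in\Omega'$ then $\Omega'=\Omega\cap V'$ for a Jordan subtriple $V'$. Let $v'\ne0$ be the orthogonal projection of $v$ to $V'$, and let $e\in V'$ be the tripotent attached to $v'/\|v'\|$ by (T2). Then $\|v'\|(e|e)=(v|e)\le\|v\|(e|e)$, so the projection maps $\Omega$ to $\Omega'$. In particular $k_{\Omega'}$ is the restriction of $k_\Omega$.

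The next lemma is a form of the semisimplicity of monodromy, proved by the usual integration by parts.

\begin{lemma}
Let $\Omega'\subset\Omega$ be the smallest complete totally geodesic real submanifold containing $Z$. Then $\Omega'$ is a complex submanifold, and the elements of $\Gamma_Z$ acting in $\Aut_0(\Omega')$ form a Zariski dense subgroup of $\Aut_0(\Omega')$.
\end{lemma}

\begin{proof}
Suppose that $T(Z^\circ)$ lies in a subbundle $E\subset T(\Omega)|_{Z^\circ}$ which is parallel along $Z^\circ$ and whose fibers are Lie triple systems. Then every path in $Z^\circ$ issuing from a point $x$ has its development in $E_x$, and hence $Z\subset\exp_xE_x$. Applying this to $E=T(\Omega')\cap JT(\Omega')$, we see that $\Omega'$ is complex. We may therefore assume $\Omega'=\Omega$, and we replace $\Gamma$ by $\Gamma_Z\cap G$.

Suppose $\Gamma$ is not Zariski dense. After passing to finite index, it lies in the identity component of its Zariski closure. If that closure is not reductive, it lies in a proper parabolic subgroup~\cite{BT}, and $\Gamma$ fixes a point at infinity. We then let $u$ be a corresponding Busemann function. If the closure is reductive, its identity component has a totally geodesic orbit $Y\ne\Omega$~\cite{Mos}, and we let $u=(1+\mathrm{dist}(\cdot,Y)^2)^{1/2}$. In both cases $u$ is smooth and convex, and $du$ is bounded and $\Gamma$-invariant.

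Let $\omega_\Omega$ be the K\"ahler form. Choose compactly supported cut-off functions $\chi_R\nearrow1$ on $\Omega/\Gamma$ with $|d\chi_R|\le1/R$. Stokes' Theorem for analytic sets and the finiteness of the volume give
$$
\int_{Z/\Gamma}\chi_R\,dd^cu\wedge\omega_\Omega^{n-1}=-\int_{Z/\Gamma}d\chi_R\wedge d^cu\wedge\omega_\Omega^{n-1}\longrightarrow0 .
$$
Thus the positive semidefinite Hessian of $u$ has trace zero on $T(Z^\circ)$, and $\zeta=\mathrm{grad}\,u$ is parallel along $Z^\circ$. If $\zeta=0$ there, then $Z\subset Y$, contrary to minimality. Otherwise the curvature along $Z^\circ$ annihilates $\zeta$. Hence $T(Z^\circ)$ lies in the bundle $E$ of vectors having zero bisectional curvature with $\zeta$. This bundle is parallel, and by (T1) its fibers are proper Lie triple systems. This again contradicts minimality.
\end{proof}

\section{The geodesic flow on extremal covectors and its recurrence}

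In this section and the next we assume condition (c) of Theorem 2.1. By Lemma 3.2 we may replace $\Omega$ by $\Omega'$ and assume that $\Gamma\subset G$ is Zariski dense, that it preserves $Z$, and that $Z/\Gamma$ has finite volume. Let $\mathcal E\ne\emptyset$ be the interior of the set of nonzero extremal covectors in $T^*(Z^\circ)$. We identify covectors with their real parts, so that $T^*(Z^\circ)$ carries a real symplectic form $\omega$ and the Liouville measure.

For $g\in G$ and $v,y\in V$, write $g_*v\in T_{g0}(\Omega)$ for the image of $v\in T_0(\Omega)$, and write $g[y]$ for the covector $g_*v\mapsto(v|y)$. Fix one tripotent in each nonzero $K$-orbit. Given $0\ne\xi\in T_x^*(Z^\circ)$, choose $v\in T_x(Z)$ with $k_\Omega(v)=1$ and $\xi(v)=H(\xi)$, and extend $\xi$ to $T_x(\Omega)$ with the same norm. By (T2) we obtain one of the fixed tripotents $e$, together with $g\in G$, $z\in\Omega_0(e)$ and $y\in\ol{A^+(e)}$, such that
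\begin{equation}\label{data}
x=g0,\qquad v=g_*(e+z)\in T_x(Z),\qquad \xi=g[y]|_{T_x(Z)} .
\end{equation}
Conversely, \eqref{data} implies $\xi(v)=H(\xi)=\|y\|_*$.

If $H$ is differentiable at $\xi$, the maximizing vector $v$ is unique, being the fiber derivative of $H$. Then $e$ is determined by $\xi$, and $g$ is determined up to right multiplication by $K^e$. We call $e$ the {\it type} and $g$ a {\it frame} of $\xi$. Adding to $v$ a small vector in $T_x(Z)\cap g_*V_0$ would give another maximizing vector, so that
\begin{equation}\label{inj}
T_x(Z)\cap g_*V_0=0 .
\end{equation}
We put $\epsilon(\xi)=gL\in G/L$ and $\beta(\xi)=gP\in G/P$.

Call $\xi$ {\it regular} if, on a neighborhood of $\xi$, the function $H$ is real-analytic, the type is constant, $g$ and $y$ can be chosen real-analytically, and $\epsilon$ and $\beta$ have constant rank. Over a small coordinate ball in $Z^\circ$ the relation \eqref{data} is globally subanalytic. By definable choice and analytic cell decomposition (see~\cite{vdDM}), the regular covectors therefore form an open set whose complement has measure zero. We fix a type $e$ for which the $\Gamma$-invariant open set
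$$
U=\{\xi\in\mathcal E:\ \xi\ \text{is regular of type}\ e\}
$$
is nonempty.

\begin{lemma}
For $\xi\in U$ there is a unique holomorphic disk $\gamma_\xi:\Delta\to Z$ with $\gamma_\xi(0)=x$ and $\gamma_\xi'(0)=v$. The map $(\xi,s)\mapsto\gamma_\xi(s)\in\Omega$ is real-analytic.
\end{lemma}

\begin{proof}
Such a disk exists because $\xi$ is extremal and $v$ is unique. By Lemma 3.1 it has the form $g(se+\psi(s))$. Writing $p:V\to V/V_0$ for the projection, we have
\begin{equation}\label{impl}
p\big(g^{-1}\gamma_\xi(s)\big)=s\,p(e).
\end{equation}
By \eqref{inj}, $p\circ g^{-1}$ is an immersion on $Z$ at $x$. Hence \eqref{impl} determines $\gamma_\xi$ near $0$, and so on $\Delta$. Uniqueness and Montel's Theorem show that $\gamma_\xi$ depends continuously on $\xi$.

Fix $\xi_0$ and choose $g$ analytically near $\xi_0$. The points at which $Z$ is singular, or at which $p\circ g(\xi_0)^{-1}|_Z$ is not an immersion, form an analytic subset of $Z$. It meets the disk $\gamma_{\xi_0}$ over a discrete subset $\Sigma\subset\Delta$. For $s_0\notin\Sigma$, a suitable choice of $n$ of the scalar equations \eqref{impl} has invertible Jacobian on $Z$ at $\gamma_{\xi_0}(s_0)$. By continuity and the Implicit Function Theorem, $\gamma_\xi(s)$ is analytic near $(\xi_0,s_0)$. Cauchy's formula on circles $|s|=R$ avoiding $\Sigma$ now gives analyticity near $(\xi_0,s_0)$ for every $s_0\in\Delta$.
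\end{proof}

For $t\in\mathbb R$ put $x_t=\gamma_\xi(\tanh t)$. There is a unique $w(t)\in V_0$ such that
$$
x_t=gh_t0,\qquad h_t=\exp(tX_e+X_{w(t)})\in a_tL .
$$
Define $\widehat\Phi_t(\xi)=gh_t[y]\in T^*_{x_t}(\Omega)$. When $x_t\in Z^\circ$, let $\Phi_t(\xi)$ be the restriction of $\widehat\Phi_t(\xi)$ to $T_{x_t}(Z)$. For a given $\xi$ this excludes only a discrete set of times $t$.

By Lemma 3.1 we have $\dot x_t=(gh_t)_*(e+z_t)$ with $z_t\in\Omega_0$. Thus $gh_t$, $z_t$ and $y$ satisfy \eqref{data} for $\Phi_t(\xi)$. It follows that $\Phi_t(\xi)$ is extremal and that $H(\Phi_t\xi)=H(\xi)$. If $\Phi_t(\xi)$ is regular, it has type $e$ and frame $gh_t$, and
\begin{equation}\label{equiv}
\epsilon(\Phi_t\xi)=\epsilon(\xi)\,a_t .
\end{equation}

\begin{lemma}
The covector $\Phi_t(\xi)$ does not depend on the choice of $y$. For each $t$, the map $\Phi_t$ is a symplectic local diffeomorphism from an open subset of $U$ into $\mathcal E$. If $\Phi_t\xi\in U$, then $\Phi_{t'}\Phi_t\xi=\Phi_{t+t'}\xi$ wherever these are defined.
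\end{lemma}

\begin{proof}
Consider the holomorphic function $\phi=(g^{-1}(\cdot)\,|\,y)/\|y\|_*:\Omega\to\Delta$, and put $F=\|y\|_*\,\mathrm{artanh}\,\phi$. We have $\phi(x_t)=\tanh t$, and (T4) gives $\widehat\Phi_t(\xi)=dF_{x_t}$. The Schwarz Lemma gives, on $Z^\circ$,
$$
H\big(dF|_{T(Z)}\big)\le\|y\|_*\,\frac{1-|\phi|^2}{|1-\phi^2|}\le\|y\|_* ,
$$
with equality along $x_t$. Use real canonical coordinates $(q,p)$ near $\xi$, and put $u=\mathrm{Re}\,F|_Z$. For small $t$ the function $q\mapsto H(q,du(q))$ has a maximum at $x_t$, so that $H_q+u_{qq}H_p=0$ there. Since $\dot x_t$ is the maximizing vector, we have $\dot q=H_p$, and hence $\dot p=u_{qq}\dot q=-H_q$. Thus, for small $t$, $\Phi_t$ is the Hamiltonian flow of $H$, which does not depend on $y$. For two choices of $y$, the difference of the forms $d\phi$ therefore annihilates $T(Z)$ along a real segment of $\gamma_\xi$. Being holomorphic, it does so over the whole connected set $\gamma_\xi^{-1}(Z^\circ)$. This proves the first assertion.

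Now choose $g$ and $y$ analytically. By Lemma 4.1, $\widehat\Phi_t(\xi)$ is analytic in $(\xi,t)$ for all real $t$. Let $\widehat\omega$ be the symplectic form of $T^*(\Omega)$. Comparing tautological one-forms, we have $\widehat\Phi_t^*\widehat\omega=\Phi_t^*\omega$ wherever $\Phi_t$ is defined. At each $\xi$ the left side equals $\omega$ for small $t$, and hence for all $t$ by analyticity. So $\Phi_t$ is a symplectic local diffeomorphism. Its image is open and consists of extremal covectors, so it lies in $\mathcal E$.

Finally, if $\Phi_t\xi\in U$, its disk is a reparametrization of $\gamma_\xi$, by uniqueness. Computing with the data $(gh_t,y)$, we find that $\Phi_{t'}\Phi_t\xi$ is the restriction of $gh_{t+t'}\kappa[y]$, where $\kappa\in K$ lies in the group generated by $\exp X_{V_0}$. Such a $\kappa$ fixes $y$, and the last assertion follows.
\end{proof}

By Fubini's Theorem we can fix $t_0>0$ such that $\Phi=\Phi_{t_0}$ is defined almost everywhere on $U$.

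\begin{lemma}
Almost every $\xi\in U$ has the following property. We have $\Phi_t\xi\in U$ for all $t\in t_0\mathbb Z$. For each frame $g$ of $\xi$ there are $t_j\in t_0\mathbb Z$ with $t_j\to+\infty$, $\sigma_j\in\Gamma$ and $m_j\in h_{t_j}K^e$ such that
$$
\sigma_j\Phi_{t_j}\xi\to\xi,\qquad \sigma_jgm_j\to g,\qquad \Ad(m_j^{-1})|_{\fn}\to0,\qquad \Ad(m_j)|_{\ol\fn}\to0 .
$$
The same holds with $t_j\to-\infty$ and with $\fn$ and $\ol\fn$ interchanged.
\end{lemma}

\begin{proof}
By Lemma 4.2, $\Phi$ maps almost all of $U$ into $U$, injectively and preserving the measure. It commutes with $\Gamma$ and preserves $H$. The sets $\{\xi\in U:H(\xi)\le c\}/\Gamma$ have finite measure, because $Z/\Gamma$ has finite volume and $k_\Omega$ is comparable with the Bergman metric. On these sets $\Phi$ is therefore invertible modulo null sets, and the Poincar\'e Recurrence Theorem gives $t_j$ and $\sigma_j$. Since $\sigma_jgh_{t_j}$ is a frame of $\sigma_j\Phi_{t_j}\xi$, we can choose $m_j$ with $\sigma_jgm_j\to g$.

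Put $\tau(\xi,t)=t-\|w(t)\|=t-d_\Omega(0,\psi(\tanh t))$. The function $\tau(\cdot,t_0)$ is continuous and $\Gamma$-invariant on $U$, and it is positive by Lemma 3.1. The triangle inequality in $\Omega_0$ gives
$$
\tau(\xi,kt_0)\ge\sum_{i=0}^{k-1}\tau(\Phi^i\xi,t_0),
$$
and this tends to infinity by recurrence. The assertions on $\Ad(m_j)$ now follow from (T4). Negative times are treated in the same way.
\end{proof}

We call a covector with the property of Lemma 4.3 {\it recurrent}.

\section{Transversality and propagation of complex geodesics}

Let $V_I$ be the sum of the irreducible factors of $V$ in which $e$ has a nonzero component, and let $V_{I^c}\subset V_0$ be the sum of the others. Then $V_I$ is the linear span of $K^{\mathbb C}e$. We first strengthen \eqref{inj}.

\begin{prop}
If $\xi\in U$ lies over $x$ and has frame $g$, then $T_x(Z)\oplus g_*V_0=T_x(\Omega)$.
\end{prop}

\begin{proof}
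{\it Step 1. The fiber of $\beta$ through a recurrent covector projects onto an open subset of $Z$.}

Let $\xi$ be recurrent with frame $g$. Put
$$
T=g_*^{-1}T_x(Z)\subset V,\qquad W=g_*^{-1}d\epsilon\big(T_\xi(U)\big)\subset\fg/\fl=\ol\fn\oplus\fc\oplus\fn ,
$$
where $\fc=\fg^0/\fl\cong X_A$. In this step all dimensions are real. By \eqref{equiv}, the space attached in the same way to $\sigma_j\Phi_{t_j}\xi$ and its frame $\sigma_jgm_j$ is $\Ad(m_j^{-1})W$. As $\epsilon$ has constant rank near $\xi$, we get $\Ad(m_j^{-1})W\to W$.

Put $W^u=W\cap\ol\fn$ and $W^{cs}=W\cap(\fc\oplus\fn)$, and let $W'$ be a complement of $W^{cs}$ in $W$. The maps $\Ad(m_j^{-1})$ are isometric on $\fc$ by (T3). By Lemma 4.3 they contract $\fn$, and they expand $\ol\fn$ by factors tending to infinity. Hence every limit of the subspaces $\Ad(m_j^{-1})W'$ lies in $\ol\fn$, and it also lies in $W$. So $\dim W^u\ge\dim W'$, that is, $W=W^u\oplus W^{cs}$. Therefore
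\begin{equation}\label{count}
4n=\dim\ker d\epsilon+\dim W^u+\dim W^{cs}.
\end{equation}

Let $\pi:\fg/\fl\to V/V_0$ be induced by evaluation at $0$. By \eqref{inj} we may regard $T$ as a subspace of $V/V_0$. Then $\pi\circ g_*^{-1}\circ d\epsilon$ is the natural projection $T_\xi(U)\to T$. By (T3), $\pi$ is injective on $\fc\oplus\fn$, and it maps $\ol\fn$ isomorphically onto $iA\oplus V_1$.

A vector in $\ker d\epsilon$ is thus tangent to the fiber $T_x^*(Z)$. It is the derivative at $s=0$ of a curve $g[\kappa(s)y(s)]|_{T_x(Z)}$ with $\kappa(s)\in K$, $\kappa(0)=1$, $y(s)\in A$ and $\dot\kappa(0)\in\fk\cap\fl=\fk^e$. Since $\fk^e$ preserves $A$, the kernel of $d\epsilon$ embeds in the space
$$
\mathcal F=\{\mathrm{Re}(\cdot\,|\,y')|_T:\ y'\in A\}
$$
of real linear forms on $T$. These forms annihilate $T\cap(iA+V_1+V_0)$, which contains a copy of $W^u$. Hence $\dim\ker d\epsilon+\dim W^u\le2n$, and \eqref{count} gives $\dim W^{cs}\ge2n$. Consequently $\pi(W^{cs})=T$. As $\ker d\beta$ is the preimage of $W^{cs}$ under $g_*^{-1}d\epsilon$, it projects onto $T_x(Z)$. Since $\beta$ has constant rank near $\xi$, the claim follows.

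\vskip 0.2cm
{\it Step 2. Use of Zariski density.}

By (T3), $G/K^e\to\Omega\times G/P$ is an analytic diffeomorphism. For $(x',b)=(g'0,g'P)$ put $e(x',b)=g'_*e$ and $V_0(x',b)=g'_*V_0$. Let $Y\subset G/P$ be the set of $b$ such that
\begin{equation}\label{wedge}
\det T_{x'}(Z)\wedge\det V_0(x',b)\wedge e(x',b)=0
\end{equation}
for all $x'\in Z^\circ$. Here $\det$ denotes the top exterior power of a subspace, and the product is taken in the exterior algebra of $T_{x'}(\Omega)$. The set $Y$ is $\Gamma$-invariant. Let $b_0=\beta(\xi)$ with $\xi$ recurrent. By Step 1 and \eqref{data}, equation \eqref{wedge} holds for $b=b_0$ and for $x'$ in a nonempty open set. It is real-analytic in $x'$ and $Z^\circ$ is connected, so $b_0\in Y$.

For fixed $x'$ the condition \eqref{wedge} is algebraic in $b$. To see this we may take $x'=0$. For $b=g'P$, let $\Pi_j$ be the orthogonal projection of $\fg$ onto $\Ad(g')\sum_{i\ge j}\fg^i$, with respect to the scalar product defined by the Cartan involution at $0$. Its entries are rational functions of $\Ad(g')$ without poles on $G$. It depends only on $b$, and taking $g'\in K$ we find
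$$
\ad X_{e(0,b)}=\Pi_{-1}+\Pi_0+\Pi_1+\Pi_2-2\,\mathrm{id}.
$$
So $e(0,b)$ is a regular function of $g'$, and by (T1) so is the projection onto $V_0(0,b)$. It follows that $\{g'\in G:g'b_0\in Y\}$ is Zariski closed. It contains $\Gamma$, and hence $Y=G/P$.

\vskip 0.2cm
{\it Step 3. Polarization.}

Let now $\xi\in U$ be arbitrary, with frame $g$, and put $T=g_*^{-1}T_x(Z)$. Step 2 says that $\det T\wedge\det(\kappa V_0)\wedge\kappa e=0$ for all $\kappa\in K$. By the last statement of (T5), we may replace $e$ here by any $u\in V_2$. If $k=\kappa q\in KQ=K^{\mathbb C}$, then $kV_2=\kappa V_2$ and $(k^*)^{-1}V_0=\kappa V_0$. Hence the holomorphic function
$$
(k,k')\longmapsto\det T\wedge k'(\det V_0)\wedge ke
$$
on $K^{\mathbb C}\times K^{\mathbb C}$ vanishes on the maximal totally real submanifold $k'=(k^*)^{-1}$. It therefore vanishes identically. Taking $k'=1$ and using \eqref{inj}, we get $K^{\mathbb C}e\subset T+V_0$. Thus $T+V_0\supset V_I+V_{I^c}=V$.
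\end{proof}

Put $\mathcal T=\{gK^e:g0\in Z\}\subset G/K^e$, and let $\mathcal T^0\subset\mathcal T$ be the open subset on which $g0\in Z^\circ$ and $T_{g0}(Z)\oplus g_*V_0=T_{g0}(\Omega)$. The fibers of $G/K^e\to G/L$ project isomorphically onto the translates $g\Omega_0$. Hence the natural map $\lambda:\mathcal T\to G/L$ is a local diffeomorphism at the points of $\mathcal T^0$.

Let $\mathcal G$ be the set of cosets $gK^e$ of frames of covectors in $U$. By Proposition 5.1, $\mathcal G\subset\mathcal T^0$. Let $g,z,y$ be data for $\xi\in U$, and let $g'$ be close to $g$ with $g'0\in Z$. By transversality there is $z'\in\Omega_0$ close to $z$ such that $g'_*(e+z')$ is tangent to $Z$. Then $g'$ is a frame of the covector $g'[y]|_{T(Z)}$, which lies in $U$. This shows that $\mathcal G$ is open, and that the map $U\to\mathcal G$ has continuous local sections.

\begin{prop}
Let $\ol{\mathcal G}$ be the closure of $\mathcal G$ in $\mathcal T$. Then $\ol{\mathcal G}\cap\mathcal T^0$ is a union of connected components of $\mathcal T^0$.
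\end{prop}

\begin{proof}
By \eqref{inj}, the vector $v$ and the disk $\gamma_\xi$ depend only on $gK^e$. So $\Psi_t(gK^e)=gh_tK^e$ defines a continuous $\Gamma$-equivariant map $\mathcal G\to\mathcal T$, and $\lambda\circ\Psi_t=\lambda\cdot a_t$. The frames of recurrent covectors are dense in $\mathcal G$. Hence $\Psi_t(\mathcal G)\subset\ol{\mathcal G}$ for $t\in t_0\mathbb Z$.

Let $g$ be a frame of a recurrent covector, and let $B$ be a connected compact subset of $N=\exp\fn$ containing $1$. By Lemma 4.3,
$$
\sigma_jg\nu m_j=(\sigma_jgm_j)(m_j^{-1}\nu m_j)\longrightarrow g
$$
uniformly for $\nu\in B$. Using the local inverse of $\lambda$ near $gK^e$, we obtain for large $j$ a continuous map $q:B\to\mathcal G$ with
$$
\lambda(q(\nu))=\sigma_jg\nu a_{t_j}L,\qquad q(1)=\sigma_j\Psi_{t_j}(gK^e).
$$
Then $\nu\mapsto\Psi_{-t_j}(\sigma_j^{-1}q(\nu))$ is a continuous lift of $\nu\mapsto g\nu L$ which takes its values in $\ol{\mathcal G}$ and sends $1$ to $gK^e$. Using negative times we get the same statement for $\ol N=\exp\ol\fn$. As $L$ normalizes $N$ and $\ol N$, such lifts also exist for $\nu\mapsto gl\nu L$, $l\in L$.

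Now let $O\subset\mathcal T^0$ be an open set on which $\lambda$ is injective. Let $E\subset O'\subset G$ be the preimages of $\lambda(\ol{\mathcal G}\cap O)\subset\lambda(O)$. Thus $O'$ is open in $G$ and $E$ is closed in $O'$. Consider a segment $g\exp(s\Xi)$, $0\le s\le1$, contained in $O'$, where $g\in E$ and $\Xi\in\fn\cup\ol\fn\cup\fl$. We claim that it lies in $E$. This is clear for $\Xi\in\fl$. In the other cases it follows from the preceding paragraph and the uniqueness of lifts for a dense set of $g\in E$, and then by continuity for all $g\in E$.

The subalgebra generated by $\fn$ and $\ol\fn$ is normalized by $\fg^0$, so it is an ideal. It contains the simple factors of $\fg$ corresponding to $V_I$, while the other factors lie in $\fl$. Thus $\fn$, $\ol\fn$ and $\fl$ generate $\fg$. By the Chow--Rashevskii Theorem, the points of $O'$ that can be reached from a given point by such segments fill a neighborhood of it. Hence $E$ is open, and $\ol{\mathcal G}\cap\mathcal T^0$ is open and closed in $\mathcal T^0$.
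\end{proof}

\section{Kobayashi geodesic subvarieties as graphs}

We can now prove the theorems stated in \S2.

\begin{proof}[Proof of Theorem 2.1]
We saw in \S3 that $D\times D'$ is a holomorphic retract of $\Omega$, and a graph is a retract of $D\times D'$. So (e) implies (d). By the decreasing property of the Kobayashi metric and distance, (d) implies (a) and (b). Clearly (a) implies (c).

Assume (b). Let $\xi\in T_x^*(Z^\circ)$ and $c>k_Z^*(\xi)$, and choose a holomorphic function $u$ on $Z$ near $x$ with $du_x=\xi$. By upper semicontinuity, $k_Z^*(du)<c$ near $x$. Short chains of disks starting at $x$ give paths which stay near $x$, so that
$$
|u(x')-u(x)|\le c\,d_Z(x,x')=c\,d_\Omega(x,x')
$$
for $x'$ close to $x$. Hence $H(\xi)\le c$, and (c) holds.

It remains to deduce (e) from (c). We use the reductions and the notation of \S4 and \S5. After a translation we may assume that the identity coset belongs to $\mathcal G$. Then $0\in Z^\circ$, and we put $T=T_0(Z)$. The fiber of $\mathcal T$ over $0$ is $M=Ke$. Let $r:V\to T$ be the orthogonal projection.

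By Proposition 5.1 and (T5), $\mathcal R=K^{\mathbb C}e$ is a connected complex manifold of dimension $n$. The map $r|_{\mathcal R}$ is a local biholomorphism at $y\in A^+(e')$ exactly when $T+V_0(e')=V$. This holds outside a proper analytic subset of $\mathcal R$. Hence $M\cap\mathcal T^0$ is connected and dense in $M$, and Proposition 5.2 gives $M\subset\ol{\mathcal G}$. By Montel's Theorem, for every $e'\in M$ there is therefore a holomorphic disk
\begin{equation}\label{disks}
se'+\psi_{e'}(s)\in Z,\qquad \psi_{e'}(s)\in V_0(e'),\qquad \|\psi_{e'}(s)\|\le|s|\qquad(s\in\Delta).
\end{equation}
Its derivative $v_{e'}\in T$ at $0$ has norm one, and $(v_{e'}|y)=\|y\|_*$ for $y\in A^+(e')$. Thus
\begin{equation}\label{isom}
\|y\|_*=\max\{|(v\,|\,r(y))|:\ v\in T,\ \|v\|\le1\}
\end{equation}
for all $y\in\mathcal R$, and by continuity for all $y\in\ol{\mathcal R}$.

The closure $\ol{\mathcal R}$ is an irreducible algebraic cone of dimension $n$. By \eqref{isom} it meets $\ker r$ only at $0$. So $r:\ol{\mathcal R}\to T$ is a finite map, whose degree is the degree of the cone. Take $y$ in the nonempty open subset $\bigcup_{e'\in M\cap\mathcal G}A^+(e')$ of $\mathcal R$, say $y\in A^+(e')$. Then $v_{e'}\in e'+\Omega_0(e')$. If $y'\in\ol{\mathcal R}$ and $r(y')=r(y)$, then \eqref{isom} gives
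$$
(v_{e'}|y')=(v_{e'}|y)=\|y\|_*=\|y'\|_* ,
$$
so $y'\in V_2(e')$ by (T2). Hence $y-y'$ is orthogonal to $T+V_0(e')=V$, and $y'=y$. The degree is therefore one, and $\ol{\mathcal R}$ is a linear subspace. It must be its own span $V_I$. By (T5) we conclude that
$$
V_2\oplus V_1=V_I,\qquad V_0=V_{I^c}.
$$

Put $D=\Omega\cap V_I$ and $D'=\Omega\cap V_{I^c}$, so that $\Omega=D\times D'$. The tripotent $e$ is maximal in $V_I$, and so $M$ is the Shilov boundary of $D$. Since $T\oplus V_{I^c}=V$, the variety $Z$ is near $0$ the graph of a holomorphic germ $f=\sum_{k\ge1}f_k$, with $f_k:V_I\to V_{I^c}$ homogeneous of degree $k$. By \eqref{disks}, $f(se')=\psi_{e'}(s)$ for $e'\in M$ and small $s$. The Cauchy estimates give $\|f_k\|\le1$ on $M$, and hence on $\ol D$. So the series converges on $D$. For $|s|<1$ we have $\|f(s\,\cdot)\|\le|s|$ on $M$, and hence on $\ol D$. Thus $f$ maps $D$ into $D'$. Its graph is a closed connected submanifold of $\Omega$ sharing an open subset with the irreducible variety $Z$, and the two coincide. Recalling that $\Omega$ was replaced by the smallest totally geodesic submanifold containing $Z$, we obtain (e) and the last assertion.
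\end{proof}

\begin{proof}[Proof of Theorem 2.2]
An element $\sigma\in\Gamma_Z$ preserves $\Omega'=D\times D'$ and permutes its irreducible factors. Let $D^\sigma$ be the product of the factors to which it sends those of $D$. Then $Z$ is a graph over both $D$ and $D^\sigma$, and this gives a biholomorphism $F:D\to D^\sigma$. As $F$ is an isometry of the Bergman metrics, the set
$$
\{\mathrm{pr}_{D^\sigma}=F\circ\mathrm{pr}_D\}\subset\Omega'
$$
is totally geodesic. It contains $Z$, so it is all of $\Omega'$. This forces $D^\sigma=D$. Hence $\Gamma_Z$ preserves the product decomposition, and $f$ is equivariant.

The action of $\Gamma_Z$ on $D\cong Z$ is free and properly discontinuous. The projection $Z\to D$ does not increase the metrics induced from $\Omega$, so $D/\Gamma_Z$ has finite volume. The map $Z/\Gamma_Z\to S$ is finite and generically injective, and $Z$ is smooth, so this map is the normalization.

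Finally, the orthogonal projection $T(\Omega)|_{\Omega'}\to T(\Omega')$ is parallel, hence holomorphic, and it has norm one by \S3. We compose it along $Z$ with the projection $(u,u')\mapsto(u,df(u))$, which has norm one by the Schwarz Lemma. The composition is $\Gamma_Z$-invariant, and it gives the required splitting.
\end{proof}

For Theorem 2.3 we need the superrigidity theorem of Margulis.

\begin{theorem}[{\rm See \cite[Theorem 5.1.2]{Zim}}]
Let $\Lambda$ be an irreducible lattice in a connected adjoint semisimple Lie group $G_1$ without compact factors and of real rank $\ge2$. Then every homomorphism with Zariski dense image from $\Lambda$ to a noncompact simple adjoint real algebraic group extends to an algebraic homomorphism on $G_1$.
\end{theorem}

\begin{proof}[Proof of Theorem 2.3]
After passing to a subgroup of finite index, we have $D=\prod E_i$ and $\Gamma_Z=\prod\Lambda_i$, where $\Lambda_i$ is an irreducible lattice in $\Aut_0(E_i)$ (see~\cite[Theorem 5.22]{Rag}). We may also assume that $\Gamma_Z$ acts on $D'$ through $\Aut_0(D')$. By Lemma 3.2, $\Gamma_Z$ is Zariski dense in $\Aut_0(D)\times\Aut_0(D')$.

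Let $E'$ be an irreducible factor of $D'$, and put $G'=\Aut_0(E')$. The Zariski closures of the images of the $\Lambda_i$ in $G'$ commute with one another and generate $G'$. So one of them, say that of $\Lambda_i$, is $G'$, and the others are trivial. If $E_i$ had rank $\ge2$, Theorem 6.1 would place the image of $\Gamma_Z$ in $\Aut_0(E_i)\times G'$ inside the graph of an algebraic homomorphism, contradicting Zariski density. Hence $E_i$ is a ball.

The $E'$-component of $f$ is invariant under $\Lambda_j$ for $j\ne i$. A bounded holomorphic function $\varphi$ on $E_j/\Lambda_j$ is constant, by the integration by parts of Lemma 3.2 applied to $|\varphi|^2$. So this component depends only on the variable in $E_i$. We now let $D_0$ be the product of the $E_i$ of rank $\ge2$, and group the factors $E'$ according to the index $i$ attached to them.
\end{proof}

\section{Hilbert modular varieties and quotients of irreducible domains of type I and type IV}

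For $\Omega$ irreducible of rank $\ge2$, let $\rho(\Omega)$ be the largest value of $\dim A_1+\dim A_2$, where $A_1,A_2\subset T_0(\Omega)$ are nonzero subspaces between which all bisectional curvatures vanish. Its values are listed in~\cite[\S4]{MN}. In particular $\rho(D^I_{2,p})=p$ for $p\ge2$, and $\rho(D^{IV}_m)=2$ for $m\ge3$.

\begin{theorem}
Let $S\subset X=\Omega/\Gamma$ be a Kobayashi geodesic subvariety of finite volume. Then $S$ is totally geodesic in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $\Omega$ is irreducible of rank $\ge2$ and $\dim S\ge\rho(\Omega)$. This applies to $\Omega=D^I_{2,p}$ with $\dim S\ge p$, and to $\Omega=D^{IV}_m$ with $\dim S\ge2$.
\item[\rm(2)] $\Omega=\Delta^m$, $\Gamma\subset\Aut_0(\Delta^m)$ is an irreducible lattice, and $\dim S\ge2$. This applies to Hilbert modular varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $S$ is not totally geodesic. Then $D'$ is not a point. In Case (1), the bisectional curvatures between the factors of $D\times D'$ vanish. Hence $\dim S=\dim D\le\rho(\Omega)-1$, a contradiction.

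In Case (2), $D\times D'$ is a product of disks, each embedded diagonally in some of the factors of $\Delta^m$. By Theorem 2.3, a subgroup of finite index in $\Gamma_Z$ has a direct factor $\Gamma_1$ which is a lattice acting on one disk of $D$. As $\dim D\ge2$, the group $\Gamma_1$ acts trivially on another disk of $D$, and hence on some factor of $\Delta^m$. This is impossible, since an irreducible lattice projects injectively to each factor.
\end{proof}

The graphs described in~\cite[\S5]{MN} are Kobayashi geodesic by Theorem 2.1. They show that the bound in (1) is sharp for $D^I_{2,p}$ when $p=2,3,4$. Graphs in a maximal bidisk show that it is sharp for $D^{IV}_m$. The Teichm\"uller curves on Hilbert modular surfaces~\cite{McM} show that the bound in (2) is sharp.

\vskip 0.2cm
\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] Finite volume cannot be dropped from Theorem 2.1. With $\Gamma$ trivial, the surfaces of~\cite{KZ} in $\Delta^3$ satisfy condition (b) but not condition (d).

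\item[(b)] In condition (c) one cannot replace covectors by vectors. Let $C$ be a compact hyperbolic curve, and let $C'$ be a smooth compact curve in a ball quotient $X'$ which is not totally geodesic. The Kobayashi metrics of $C\times C'$ and $C\times X'$ agree on the open set of tangent vectors whose first component is sufficiently dominant. But $C\times C'$ is not Kobayashi geodesic.

\item[(c)] Nor is it enough that complex geodesics of $\Omega$ sweep out $Z$. By Kra~\cite{Kra}, the Teichm\"uller disks of Abelian differentials are complex geodesics of the Siegel space, and they cover the Jacobian locus. For $g\ge4$ the closure of this locus in $\mathcal A_g$ is a proper subvariety whose monodromy is Zariski dense in a simple group. By Theorem 2.1 its extremal covectors are nowhere dense.
\end{enumerate}

Our proof needs an open set of extremal covectors in order to use the Liouville measure. We expect that one fiber of the cotangent bundle is enough.

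\begin{conj}
Let $S\subset X=\Omega/\Gamma$ be an irreducible closed subvariety of finite volume. If $k_S=k_X$ on $T_x(S)$ for a single point $x\in S^\circ$, then $S$ is Kobayashi geodesic.
\end{conj}

\end{document}
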